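# Nonlinear Sideband Cooling to a Cat State of Motion at Arbitrarily Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radiation pressure can cool a mechanical resonator into a cat state, but the known protocol needs a vacuum coupling rate $g_0$ comparable to the cavity loss rate $\kappa$. Here we remove this requirement, using the same single lossy cavity mode and only coherent drives. A tapered comb of $2N+1$ pump tones preserves the two-phonon process while suppressing parity flips as $N^{-3/2}$, which is the optimal scaling for such combs. We bound the infidelity directly in the full master equation. In the limit of weak pumping and negligible mechanical damping, it is at most of order $(\kappa/\omega_m)\ln(\omega_m/\kappa)$, where $\omega_m$ is the mechanical frequency, however small $g_0/\kappa$ may be. A shifted comb extends the method to exact cat states and to every other pure state. The price is drive bandwidth, mechanical squeezing, and a stricter requirement on thermal decoherence.

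---

*Introduction.*—The radiation-pressure interaction is nonlinear, so in principle it can prepare non-Gaussian motion without qubits, photon counting, or nonclassical light. Hauer, Combes, and Teufel [1] showed how to do this dissipatively. A pump two mechanical frequencies below the cavity, combined with a resonant drive, cools the resonator into a cat state of size $\beta$. The same pump also scatters single phonons, which flip the cat's parity. The one- and two-phonon rates obey $\Gamma_1/\Gamma_2=(\kappa/2g_0)^2$ at any pump power. Their protocol therefore requires $g_0\gtrsim\kappa/2$ even for a perfectly isolated resonator, whereas the devices they survey have $2g_0/\kappa\approx0.01$.

Later cat proposals have changed the hardware, using a Fano mirror [2] or several optical modes prepared in Fock states [3]. Other reservoir engineering schemes assume a direct coupling to the squared displacement [4,5]. Squeezing is known to amplify weak nonlinearities [6,7], and Clarke *et al.* [8] used it to predict deterministic Wigner negativity for $g_0<\kappa$. Their unconditional examples, however, are mixed states with negative volumes at the percent level. We know of no protocol that approaches a pure cat state as $g_0/\kappa\to0$ in the standard, coherently driven optomechanical system.

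Here we give such a protocol. It combines squeezing with stroboscopic backaction evasion [9,10]. A suitably shaped pulse train hides the stretched quadrature from single-phonon scattering while leaving it fully active in the two-phonon process. The resulting jump operator belongs to a family studied in Refs. [4,5,11]. Our contributions are its synthesis from weak linear coupling, an error bound for the full model, the optimal comb scaling, and the extension to arbitrary targets. Derivations are given in the Supplementary Information (SI).

*Dissipation engineering protocol.*—We use the model of Ref. [1], with $\hbar=1$:

$$
\dot\rho=-i[H,\rho]+\kappa L[a]\rho+\mathcal L_{\rm th}\rho,\qquad 
\mathcal L_{\rm th}=\Gamma(\bar n_b+1)L[b]+\Gamma\bar n_bL[b^\dagger]. \tag{1}
$$

Here $a$ and $b$ are the cavity and mechanical modes, $L[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$, and we write $\Gamma_{\rm th}=\Gamma(\bar n_b+1)$. For any chosen intracavity amplitude $\alpha(t)$, there is a coherent input for which the Hamiltonian in the displaced, rotating frame is exactly (SI II A)

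$$
H=a^\dagger a\Big(g_0q+\frac{g_0^2}{\omega_m}\Big)+a^\dagger F+aF^\dagger,\qquad F=g_0\alpha(t)\,q+\epsilon_d. \tag{2}
$$

In this expression $q=be^{-i\theta}+b^\dagger e^{i\theta}$, $\theta=\omega_mt$, and $\epsilon_d$ is an additional drive.

We take the pump to be a comb with spacing $2\omega_m$ and strength $G$:

$$
g_0\alpha(t)=G\sum_{|k|\le N}\alpha_ke^{-2ik\theta},\qquad 
F=G\sum_{j\ \rm odd}\ell_je^{-ij\theta}+\epsilon_d,\qquad 
\ell_{2k+1}=\alpha_kb+\alpha_{k+1}b^\dagger. \tag{3}
$$

Each single-phonon sideband $\ell_j$ is fed by two neighboring tones. Write $b=(X+iP)/\sqrt2$. If neighboring tones have opposite amplitudes, their contributions to $X$ cancel and the sideband reveals only $P$. We therefore build the cat in the variables

$$
x=\sqrt\chi\,X,\qquad p=P/\sqrt\chi=-i\partial_x,
$$

where a small $\chi$ stretches $X$ and squeezes $P$.

Specifically, we set $\alpha_k=(-1)^kw_k$ with

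$$
\begin{gathered}
w_0=1,\qquad w_{\pm1}=1\mp2\chi,\qquad w_{\pm2}=1\pm2\chi,\qquad w_{\pm3}=1\pm\tfrac{14}{3}\chi,\\
w_{\pm k}=1-\frac{S_{k-1}}{S_N}\quad(4\le k\le N),\qquad S_n=\sum_{m=4}^n(2m+1)^2,
\end{gathered} \tag{4}
$$

where $S_3=0$ and $S_N\sim4N^3/3$. The imbalance at $k=\pm1$ confines the cat. The imbalances at $k=\pm2,\pm3$ cancel the optical spring, and the taper limits the leakage of $X$ at the ends of the comb. The resonant drive $\epsilon_d=-2\nu g_0G/\omega_m$, with $\nu\ge2$ an even integer, sets the size of the cat. We choose

$$
(17S_N)^{-1/2}\le\chi\le1/10. \tag{5}
$$

The resonator starts in the squeezed vacuum $\phi_0\propto e^{-x^2/2}$. The same cavity can prepare this state from the ground state and undo the squeezing afterward (SI III E).

*Adiabatically eliminated model.*—Define

$$
\Gamma_2=\frac{16g_0^2G^2}{\kappa\omega_m^2},\qquad h=\frac{g_0}{\omega_m\sqrt\chi},
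$$

where $h$ measures the recoil from one photon in the squeezed frame. For a weak pump and $\kappa/2\omega_m\le h\le1$, eliminating the cavity gives

$$
\dot\rho_b=\Gamma_2\Big\{L[J_\nu-\chi^2p^2]+\frac{\kappa^2}{16g_0^2}\sum_j\frac{L[\ell_j]}{j^2}+O\Big(\frac{\kappa}{\omega_m}+h^2\Big)\Big\}\rho_b+\mathcal L_{\rm th}\rho_b. \tag{6}
$$

The remainder is uniform in $N$ and $g_0/\kappa$. The operator $J_\nu$ conserves parity and has the even dark state $\phi_\nu$:

$$
J_\nu=x\partial_x+x^2-\nu,\qquad \phi_\nu\propto x^\nu e^{-x^2/2}. \tag{7}
$$

This is the form of squeezed cat introduced in optics in Ref. [12]. For example, $\phi_4$ has 99.2% fidelity with a squeezed version of the $\beta=2$ cat studied in Ref. [1].

The second term of Eq. (6) flips the parity at a rate of order $\Gamma_2\chi\kappa^2/g_0^2$. Since Eq. (5) allows $\chi\sim N^{-3/2}$, the condition $g_0\gtrsim\kappa/2$ is replaced by

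$$
g_0\gtrsim\kappa\,N^{-3/4}. \tag{8}
$$

At a fixed amplitude of the two-phonon cooling tone, no comb of the form (3) and no squeezing of the target can make the flip rate fall faster than $N^{-3/2}$ (SI III C). Small combs already help. With 21 tones, $\chi=0.01$, and $\nu=4$, the flip rate in the target is 31 times lower than for the $\beta=2$ cat of Ref. [1] at equal $\Gamma_2$.

*Fidelity and Wigner negativity.*—Our main result concerns Eqs. (1) and (2) themselves, with no rotating-wave approximation or truncation. Let $\lambda=G\sqrt\chi N^{3/2}/\kappa$ measure the pump strength. Assume Eq. (5), $\kappa/2\omega_m\le h\le1$, $\lambda\le1$, and $\Gamma_{\rm th}\le\chi\Gamma_2$. Start from $\phi_0$ with the displaced cavity in vacuum. Then at time $t=\tau/\Gamma_2$, the fidelity $\mathcal F=\langle\phi_\nu|\rho_b|\phi_\nu\rangle$ obeys

$$
\begin{aligned}
1-\mathcal F\le{}&(2\nu-1)e^{-\nu\tau}
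+\tau\Big[\frac{17}{8}(\nu+1)\frac{\chi\kappa^2}{g_0^2}+9(\nu+3)^2\chi^2+2(\nu+1)\frac{\Gamma_{\rm th}}{\chi\Gamma_2}\Big]\\
&+C_\nu\Big[\tau\Big(\frac{\kappa}{\omega_m}+h^2\Big)+\lambda\Big(1+\frac{N^3\tau}{h^2}\Big)\Big],
\end{aligned} \tag{9}
$$

where $C_\nu$ depends only on $\nu$.

Now take any device with $0<g_0\le\kappa\le\omega_m/10$. Choose $\chi=g_0^2/\kappa\omega_m$, so that $h^2=\kappa/\omega_m$, and choose $\nu\tau=\ln(\omega_m/\kappa)$. For sufficiently small $G$, and then sufficiently small $\Gamma_{\rm th}$, Eq. (9) gives

$$
\boxed{\,1-\mathcal F\le C_\nu'\,\frac{\kappa}{\omega_m}\ln\frac{\omega_m}{\kappa}\,} \tag{10}
$$

with $C_\nu'$ again depending only on $\nu$. The coupling has dropped out. For an isolated resonator, sideband resolution alone is enough to prepare the cat.

The Wigner function is $2/\pi$ times the expectation of a displaced parity operator, and its minimum $\mathcal W$ is unchanged by squeezing. For $\nu=4$ this gives (SI I A)

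$$
\mathcal W\le-0.485+\frac4\pi\sqrt{1-\mathcal F}. \tag{11}
$$

The table evaluates Eqs. (9) and (11) at $\nu=4$ and $\tau=1.75$, in the limit of a weak pump, $\Gamma_{\rm th}=0$, and $\kappa/\omega_m\to0$. The last column is the fitted law $-0.476\exp[-\frac83(\kappa/2g_0)^{3/2}]$ of Ref. [1].

| $g_0/\kappa$ | $N$ | $1/\chi$ | $\mathcal F$ | $\mathcal W$, comb | $\mathcal W$, two tones |
|---|---|---|---|---|---|
| 0.5 | 50 | 1733 | $>0.95$ | $<-0.20$ | $-0.033$ |
| 0.05 | 1100 | 173300 | $>0.95$ | $<-0.20$ | $\approx0$ |

*Exact cats and arbitrary pure states.*—Suppose the comb is shifted by $\omega_m$ and $\epsilon_d$ is given finitely many harmonics of $\omega_m$. The leading dissipator then becomes

$$
L[\partial_x+Q'(x)], \tag{12}
$$

where $Q$ is any complex polynomial we choose (SI III D). If $\mathrm{Re}\,Q\to+\infty$ as $|x|\to\infty$, this dissipator drives every initial state to the wavefunction $e^{-Q}$. Such wavefunctions are dense in the Hilbert space (SI I C).

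Together with the squeezing steps, this yields our second result.

*For every pure state $\psi$ and every $\varepsilon>0$, there is an $r>0$ with the following property. In any device with $\kappa/\omega_m\le r$, $0<g_0\le\kappa$, and sufficiently small $\Gamma_{\rm th}$, a coherent drive takes the mechanical ground state to $\psi$ with fidelity at least $1-\varepsilon$. The required resolution $r$ does not depend on $g_0$.*

In particular, $\psi$ may be the exact, unsqueezed cat $\propto|\beta\rangle+|-\beta\rangle$ of any size.

*Experimental realization.*—The protocol shifts the burden from $g_0/\kappa$ to the drive and to mechanical isolation. At fixed accuracy it uses $N\propto(\kappa/g_0)^{4/3}$ tones and a stretch $1/\chi\propto(\kappa/g_0)^2$. These costs are polynomial but substantial: the two rows of the table correspond to 32 dB and 52 dB of squeezing. Both rows have $h\approx21\kappa/\omega_m$, so they also need deep sideband resolution. The cavity must remain single-mode across all tones, including the further-detuned ones used for squeezing.

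Stretching amplifies thermal decoherence, so that we need $\Gamma_{\rm th}\ll\chi\Gamma_2$. The tolerable $\Gamma_{\rm th}$ therefore falls with $g_0$. Our finite-pump term in Eq. (9) is a crude sufficient bound, and we have not determined the largest usable pump or analyzed technical noise on the comb. We thus do not claim that present devices can reach the fidelities above.

*Conclusion.*—Single-photon strong coupling is not needed to cool a resonator into a cat state by radiation pressure. Interference between pump tones suppresses the single-phonon scattering that limits the two-tone protocol. With sufficient sideband resolution and mechanical isolation, one coherently driven lossy cavity mode can approximate any pure state of motion, however weak the coupling.

---

# Supplementary Information

## I. Cat States

### A. General Properties

Gaussian integration in the state $\phi_\nu$ gives

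$$
\langle x^2\rangle=\nu+\tfrac12,\qquad \langle p^2\rangle=\frac{4\nu-1}{4\nu-2},\qquad\langle xp+px\rangle=0. \tag{S1}
$$

The wavefunction $e^{-(x-2)^2}+e^{-(x+2)^2}$ is a squeezed even cat with $\beta=2$. Its fidelity with $\phi_4$ is

$$
\frac{64\sqrt2}{315}\Big(\frac{571}{81}\Big)^2\frac{e^{-8/3}}{1+e^{-8}}\approx0.992.
$$

On the line $x=0$, in the normalization of Ref. [1], the Wigner function of $\phi_\nu$ is

$$
\frac2\pi\int\phi_\nu(s)^2\cos(2ps)\,ds=\frac2\pi e^{-p^2}\frac{H_{2\nu}(p)}{H_{2\nu}(0)},
$$

where $H_n$ is a Hermite polynomial. For $\nu=4$ and $p^2=1/2$, this equals $-\frac2\pi\frac{44}{35}e^{-1/2}<-0.485$. Equation (11) then follows from $\|\rho_b-|\phi_4\rangle\langle\phi_4|\|_1\le2\sqrt{1-\mathcal F}$.

### B. Cat State Generation

We solve $\partial_\tau\rho_0=L[J_\nu]\rho_0$ starting from $\phi_0$. For $e_k=x^{2k}e^{-x^2/2}$,

$$
J_\nu e_k=(2k-\nu)e_k,\qquad J_\nu^\dagger e_k=2e_{k+1}-(2k+1+\nu)e_k.
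$$

Define the unit-trace operators $E_{kl}=|e_k\rangle\langle e_l|/\langle e_l|e_k\rangle$ and let $m=k+l$. Raising $m$ by one multiplies $\langle e_l|e_k\rangle$ by $m+\frac12$. Substitution then gives

$$
L[J_\nu]E_{kl}=(m+\tfrac12)\big[(\nu-2k)(E_{k+1,l}-E_{kl})+(\nu-2l)(E_{k,l+1}-E_{kl})\big]. \tag{S2}
$$

This is the generator of a classical Markov chain on $0\le k,l\le\nu/2$. Hence $\rho_0(\tau)$ is the average of $E_{kl}$ over this chain, started at $(0,0)$. The index $m$ increases at rate $r_m=(\nu-m)(2m+1)$. The chain is absorbed at $m=\nu$, where $E_{kl}=|\phi_\nu\rangle\langle\phi_\nu|$.

Every overlap $\langle\phi_\nu|E_{kl}|\phi_\nu\rangle$ is positive, so the infidelity is at most the probability that absorption has not yet occurred. The absorption time is an exponential variable of rate $r_0=\nu$ plus an independent sum $\tau_*$ of exponential variables with rates $r_1,\dots,r_{\nu-1}$. Using $r_m-\nu=m(2\nu-2m-1)$, we obtain

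$$
1-\langle\phi_\nu|\rho_0|\phi_\nu\rangle\le e^{-\nu\tau}\,\mathbb E\,e^{\nu\tau_*}
=e^{-\nu\tau}\prod_{m=1}^{\nu-1}\frac{(\nu-m)(2m+1)}{m(2\nu-2m-1)}=(2\nu-1)e^{-\nu\tau}. \tag{S3}
$$

We also need two moment bounds. Let $\tilde b=(x+ip)/\sqrt2$, so that $J_\nu=\tilde b^2+\tilde b^\dagger\tilde b-\nu$. The state $\rho_0$ is supported on the levels $\tilde b^\dagger\tilde b\le\nu$. On levels up to $n$, the norm of $p^2$ is at most $2n+\frac32$. Moreover, $\mathrm{Tr}\,x^4E_{kl}=(m+\frac12)(m+\frac32)$. At all times, therefore,

$$
\langle x^4\rangle^{1/2}\le\nu+1,\qquad\langle p^4\rangle^{1/2}\le2(\nu+1). \tag{S4}
$$

### C. Generation of Arbitrary Pure States

Let $Q$ be a polynomial whose real part $W$ tends to $+\infty$ as $|x|\to\infty$, and let $\phi=e^{-Q}$ be normalized.

These states are dense. Any wavefunction can be approximated in $L^2$ by a continuous, nowhere vanishing complex function on some interval $[-R,R]$, extended by zero. By the Weierstrass theorem, applied to its logarithm, this function can be taken to be $e^{-Q_1}$ with $Q_1$ a polynomial. Dominated convergence then shows that $e^{-Q_1-(x/R)^{2n}}$ tends to it as $n\to\infty$.

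To prove convergence under $L[\partial_x+Q']$, write $\rho_0(x,x')=\phi(x)\phi^*(x')s(x,x')$. The master equation becomes

$$
\partial_\tau s=\tfrac12(\partial_x+\partial_{x'})^2s-W'(x)\partial_xs-W'(x')\partial_{x'}s.
$$

This is the backward Kolmogorov equation for two copies of the diffusion $d\xi=-W'(\xi)d\tau+d\mathcal B$, driven by the same Brownian motion $\mathcal B$. Let $\xi_\tau(x)$ be the solution started at $x$. For a normalized initial state $\phi f$, with $f$ smooth and compactly supported,

$$
s(x,x')=\mathbb E\big[f(\xi_\tau(x))f^*(\xi_\tau(x'))\big]. \tag{S5}
$$

The diffusion is ergodic with invariant density $|\phi|^2$, and it preserves the order of starting points. For $x<x'$, the variable $\arctan\xi_\tau(x')-\arctan\xi_\tau(x)$ is thus nonnegative, and its mean tends to zero. The two copies consequently merge in probability, an instance of synchronization by noise [13].

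It follows that $s\to\int|\phi f|^2=1$ pointwise and boundedly. The fidelity $\iint|\phi(x)|^2|\phi(x')|^2s\,dx\,dx'$ therefore tends to one. Density of the states $\phi f$, linearity, and contraction of the trace norm extend this to every initial state.

Finally, the solution (S5) has all moments of $x$ and $p$ bounded on finite time intervals. Indeed, $\partial_x\xi_\tau=\exp[-\int_0^\tau W''(\xi)\,d\tau']$ is bounded because $W''$ is bounded below. Higher derivatives are bounded by polynomials in $\sup|\xi|$, whose moments grow at most polynomially in $x$. The factor $\phi$ decays faster than any polynomial.

## II. Reduced Model for the Comb-Driven System

### A. Optomechanical Hamiltonian

The laboratory Hamiltonian is

$$
H_{\rm lab}=\omega_ca^\dagger a+\omega_mb^\dagger b+g_0a^\dagger a(b+b^\dagger)+\epsilon a^\dagger+\epsilon^*a.
$$

Given $\alpha(t)$, define $\mu(t)$, $\varphi(t)$, and the input $\epsilon(t)$ by

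$$
\begin{gathered}
i\dot\mu=(\omega_m-i\Gamma/2)\mu+g_0|\alpha|^2,\qquad
\dot\varphi=\omega_c+2g_0\,\mathrm{Re}\,\mu-g_0^2/\omega_m,\\
\epsilon=e^{-i\varphi}\big[i\dot\alpha+(i\kappa/2-g_0^2/\omega_m)\alpha+\epsilon_d\big],
\end{gathered}
$$

with $\mu(0)=0$. Substituting $a\to e^{-i\varphi}(\alpha+a)$ and $b\to\mu+be^{-i\theta}$ gives Eqs. (1) and (2) exactly.

For all our combs, $|\alpha|^2$ contains only even harmonics of $\omega_m$. The known displacement $\mu$ is therefore bounded and vanishes with $G$. Equation (2) does not involve $\dot\alpha$, so the combs can be switched on and off quickly with arbitrarily little disturbance in this frame.

In the squeezed variables, set

$$
u=\frac{\kappa}{2\omega_m},\qquad Y=\sqrt2(x\sin\theta-\chi p\cos\theta),\qquad y=\partial_\theta Y=\sqrt\chi\,q.
$$

The first term of Eq. (2) is then $\omega_ma^\dagger a\,v$, with $v=hy+h^2\chi$. Since $[Y,y]=2i\chi$, the polaron displacement [15]

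$$
U=e^{-ihY}\qquad\text{satisfies}\qquad i\partial_\theta U=vU. \tag{S6}
$$

We control unbounded operators with the norms $\|\psi\|_{(n)}=\|(x^2+p^2)^n\psi\|$. We write $B=O(s)$ if, for every $n$, there are $C$ and $n'$ such that $\|B\psi\|_{(n)}\le Cs\|\psi\|_{(n')}$. Unless stated otherwise, these constants do not depend on the device, $G$, $N$, or $\chi$. For $\theta$-dependent operators, the left side is a root mean square over $\theta$ unless the bound is called uniform.

For $h,\chi\le1$, the operator $U$ displaces $x$ and $p$ by $O(h)$. Hence $U=O(1)$ and $U=1-ihY+O(h^2)$, both uniformly. For a superoperator, $O(s)$ refers to the trace norm of its action on states with bounded moments.

### B. Adiabatic Elimination of the Cavity Mode

We use a periodic version of the effective operator method [14] and bound its error. Suppose $F$ is periodic, linear in $x$ and $p$ up to a scalar, and uniformly $O(\lambda\kappa)$, with $\lambda,u,h\le1$. Let $A$ and $B$ be the periodic solutions of

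$$
\dot A=-(i\omega_mv+\kappa/2)A-iF,\qquad 
\dot B=-(2i\omega_mv+\kappa)B-i\sqrt2FA. \tag{S7}
$$

By Eq. (S6), the homogeneous propagators are $O(h)$ displacements multiplied by phases and by $e^{-\kappa t/2}$ or $e^{-\kappa t}$. Thus $A=O(\lambda)$ and $B=O(\lambda^2)$, uniformly.

With an overbar denoting the average over one period, define

$$
\mathcal K\rho=\kappa A\rho A^\dagger-iF^\dagger A\rho+i\rho A^\dagger F,\qquad 
\mathcal C(t)=\int_0^t(\mathcal K-\overline{\mathcal K})\,dt'=O(\lambda^2).
$$

Let $\rho_0$ be a solution of $\dot\rho_0=\mathcal L_0\rho_0$ with bounded moments, where $\mathcal L_0$ is a Lindblad generator polynomial in $x$ and $p$. Suppose the coefficients of $\mathcal L_0$ and $\mathcal L_{\rm th}$ are $O(\lambda^2\kappa)$. Build a trial joint state $\varrho$ whose nonzero photon-number blocks are

$$
\varrho_{00}=\rho_0+\mathcal C\rho_0,\qquad \varrho_{10}=\varrho_{01}^\dagger=A\rho_0,\qquad
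\varrho_{11}=A\rho_0A^\dagger,\qquad\varrho_{20}=\varrho_{02}^\dagger=B\rho_0.
$$

Insert $\varrho$ into Eq. (1). Equation (S7) cancels the terms of first and second order in $\lambda$ outside the vacuum block. The vacuum block leaves $(\mathcal L_0-\overline{\mathcal K}-\mathcal L_{\rm th})\rho_0$.

Every other residual term is of one of two kinds. Either $F$ or $F^\dagger$ acts on a second-order term, or $\mathcal L_0$ or $\mathcal L_{\rm th}$ accompanies a term of at least first order. Both kinds are $O(\lambda^3\kappa)$. The exact evolution contracts the trace norm, so Duhamel's formula gives

$$
\big\|\rho(t)-|0\rangle\langle0|\otimes\rho_0(t)\big\|_1\le\int_0^t\big\|(\overline{\mathcal K}+\mathcal L_{\rm th}-\mathcal L_0)\rho_0\big\|_1dt'+O(\lambda+\lambda^3\kappa t), \tag{S8}
$$

provided the two states agree at $t=0$.

### C. Polaron Transformation

We now put $\overline{\mathcal K}$ in a form that can be bounded independently of $N$. Write

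$$
F=G\sqrt\chi\,(iI'+Z),\qquad A=\frac{G\sqrt\chi}{\omega_m}\mathcal A,
$$

where $I$ and $Z$ are periodic operators and the prime denotes $\partial_\theta$. Equation (S7) becomes $(i\partial_\theta+iu-v)\mathcal A=iI'+Z$. By Eq. (S6), the inverse $\mathcal R$ of the operator on the left acts on a periodic operator $\Phi$ as

$$
\mathcal R\Phi=U(i\partial_\theta+iu)^{-1}U^\dagger\Phi=\frac{U\,\overline{U^\dagger\Phi}}{iu}+\mathcal R_\perp\Phi. \tag{S9}
$$

The nonresonant part $\mathcal R_\perp$ contains the Fourier multipliers $1/(j+iu)$ with $j\ne0$. By Parseval's identity, $\Phi=O(s)$ implies $\mathcal R_\perp\Phi=O(s)$.

With $T=Z+vI$, we have exactly

$$
\mathcal A=I+\mathcal R(T-iuI), \tag{S10}
$$

$$
\overline{\mathcal K}\rho=\frac{G^2\chi}{\omega_m}\Big[2u\,\overline{\mathcal A\rho\mathcal A^\dagger}-i\mathcal E\rho+i\rho\mathcal E^\dagger\Big], \tag{S11}
$$

where $\mathcal E=\overline{(iI'+Z)^\dagger\mathcal A}$. Integrating $\overline{(iI')^\dagger(\mathcal A-I)}$ by parts and using the equation for $\mathcal A-I$ gives

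$$
\mathcal E=\overline{(iI')^\dagger I}+\overline{Z^\dagger I}+\overline{I^\dagger(T-iuI)}+\overline{(T+iuI)^\dagger\mathcal R(T-iuI)}. \tag{S12}
$$

The first term is the optical spring. The other terms do not contain $I'$, so the Cauchy–Schwarz inequality controls them through root-mean-square bounds on $I$ and $Z$. A real constant in $\mathcal E$ drops out of Eq. (S11).

## III. Optomechanical State Engineering

### A. Sideband Sums

For $j=2k+1$,

$$
\ell_j=\frac{(-1)^k}{\sqrt2}(c_jX+id_jP),\qquad c_j=w_k-w_{k+1},\qquad d_j=w_k+w_{k+1},
$$

so that $\ell_j^\dagger\ell_j=\frac12(c_j^2X^2+d_j^2P^2-c_jd_j)$. For $j=1,3,5,7$, Eq. (4) gives, in order,

$$
c_{\pm j}=2\chi\,\big(1,\,-2,\,-\tfrac43,\,\tfrac73\big),\qquad 
d_{\pm j}=2\pm2\chi\,\big(-1,\,0,\,\tfrac{10}3,\,\tfrac73\big).
$$

For $9\le j\le2N+1$, we have $c_{\pm j}=\pm j^2/S_N$ and $0\le d_{-j}=d_j\le2$.

It follows that $\sum_jc_j^2/j=0$ and $\sum_jd_j^2/j=16\chi(-1+\frac23+\frac13)=0$. The spring therefore cancels:

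$$
\sum_j\ell_j^\dagger\ell_j/j=\text{a real constant}. \tag{S13}
$$

The parity-flip rate in Eq. (6) is $\Gamma_2\kappa^2\langle\Lambda\rangle/16g_0^2$, where

$$
\Lambda=\sum_j\frac{\ell_j^\dagger\ell_j}{j^2}=\tfrac12(D_XX^2+D_PP^2-D_0).
$$

Using $\sum_{j\,\rm odd}j^{-2}=\pi^2/4$, summed over both signs of $j$, we find

$$
\begin{gathered}
D_X=\frac{976}{75}\chi^2+\frac2{S_N}\le48\chi^2,\qquad 
D_P\le\pi^2+\frac{112}{9}\chi^2\le10,\\
D_0=8\chi\big(1-\tfrac29-\tfrac4{75}+\tfrac1{21}\big)>0.
\end{gathered} \tag{S14}
$$

The final bounds on $D_X$ and $D_P$ use Eq. (5).

For $N=10$, $\chi=0.01$, and $\nu=4$, Eqs. (S1) and (S14) give $\langle\Lambda\rangle<0.583$. The pump of Ref. [1] at equal $\Gamma_2$ is the single tone $|\alpha_{-1}|=2$. At $\beta=2$ it has $\langle\Lambda\rangle\approx4[\beta^2+(\beta^2+1)/9]\approx18.2$. This gives the factor of 31 quoted in the main text.

### B. Proof of the Fidelity Bound

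Take $I=\chi^{-1/2}\sum_j\ell_je^{-ij\theta}/j$ and $Z=-2\nu h$. The mean-square coefficients of $x$ and $p$ in $I$ are $D_X/2\chi^2\le24$ and $D_P/2\le5$. Hence $I=O(1)$. Since $u\le h$, we also have $T\pm iuI=O(h)$.

The resonant two-phonon amplitude is

$$
\overline{yI}=b^\dagger\ell_1-b\ell_{-1}=w_{-1}b^2-w_1b^{\dagger2}-1=2(x\partial_x+x^2-\chi^2p^2).
$$

The operators $I$, $y$, and $Y$ contain only odd harmonics, so any product of an odd number of them averages to zero. Setting $J=J_\nu-\chi^2p^2$ and expanding $U$, we obtain

$$
\overline{U^\dagger(T\pm iuI)}=2h\,[J+O(u+h^2)].
$$

Equations (S9), (S10), (S12), and (S13) now give

$$
\begin{aligned}
\frac{iu}{2h}\mathcal A&=J-ihYJ+\frac{iu}{2h}I+O(u+h^2),\\
\mathcal E&=\text{const}-\frac{4ih^2}{u}\Big[J^\dagger J+\frac{u^2}{4h^2}\overline{I^\dagger I}+O(u+h^2)\Big].
\end{aligned}
$$

Insert these into Eq. (S11). The cross terms of $J$ with $YJ$ and with $I$ average to zero. The remaining terms containing $hYJ$ are $O(u+h^2)$. Therefore

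$$
\overline{\mathcal K}=\frac{8G^2\chi h^2}{u\,\omega_m}\Big\{L[J]+\frac{u^2}{4h^2}\overline{L[I]}+O(u+h^2)\Big\}.
$$

The prefactor equals $\Gamma_2$, and $u^2/(4h^2\chi)=\kappa^2/16g_0^2$. This is Eq. (6).

We apply Eq. (S8) with $\mathcal L_0=\Gamma_2L[J_\nu]$ and the solution $\rho_0$ of Sec. I B, whose moments are bounded for all time. The Cauchy–Schwarz inequality over harmonics gives $I'=O(N^{3/2})$ uniformly, so $F=O(\lambda\kappa)$. Also $\Gamma_{\rm th}/\chi\le\Gamma_2=16\lambda^2\kappa h^2/N^3$, so the hypotheses hold. The last term of Eq. (S8) and the remainder in Eq. (6) produce the second line of Eq. (9). Three contributions remain.

*Single-phonon scattering.* For any jump operators $o_i$ with $\Omega=\sum_io_i^\dagger o_i$,

$$
\tfrac12\Big\|\sum_iL[o_i]\rho_0\Big\|_1\le\tfrac12\big(\langle\Omega\rangle+\|\Omega\rho_0\|_1\big)\le\langle\Omega^2\rangle^{1/2}.
$$

Adding a positive constant to $\Omega\ge0$ can only increase the right side. Equations (S4) and (S14) therefore give

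$$
\langle\Lambda^2\rangle^{1/2}\le\tfrac12(\nu+1)(D_X/\chi+2\chi D_P)\le34(\nu+1)\chi.
$$

Multiplying by $\kappa^2/16g_0^2$ gives the first term in the square bracket on the first line of Eq. (9).

*The correction to the jump operator.* On levels up to $\nu+2$, each of $p^2$, $J_\nu$, and $J_\nu^\dagger$ has norm at most $2(\nu+3)$. Expanding the dissipator gives

$$
\tfrac12\|(L[J]-L[J_\nu])\rho_0\|_1\le(8\chi^2+4\chi^4)(\nu+3)^2\le9(\nu+3)^2\chi^2.
$$

*Thermal noise.* Here $\Omega=\Gamma(\bar n_b+\frac12)(X^2+P^2)-\Gamma/2$. Thus

$$
\langle\Omega^2\rangle^{1/2}\le\Gamma_{\rm th}(\nu+1)(\chi^{-1}+2\chi)\le2(\nu+1)\Gamma_{\rm th}/\chi.
$$

Fidelity with a pure state changes by at most half the trace norm of the change in the state. Adding these contributions to Eq. (S3) proves Eq. (9).

### C. Optimality of the Comb Scaling

Let the amplitudes $\alpha_k$ with $|k|\le N$ be arbitrary complex numbers. In suitably rotated quadratures,

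$$
\Lambda=\tfrac12(D_+X_1^2+D_-X_2^2-D_0),
$$

where $D_+$ and $D_-$ are the maximum and minimum over $\vartheta$ of

$$
D(\vartheta)=\sum_k\frac{|\alpha_ke^{i\vartheta}+\alpha_{k+1}e^{-i\vartheta}|^2}{(2k+1)^2}.
$$

Averaging the $k=-1$ term over $\vartheta$ gives $D_+\ge|\alpha_{-1}|^2$. The differences $|\alpha_{k+1}|-|\alpha_k|$ for $-N-1\le k\le-2$ sum to $|\alpha_{-1}|$. The Cauchy–Schwarz inequality then gives

$$
D_-\ge\sum_{k=-N-1}^{-2}\frac{(|\alpha_{k+1}|-|\alpha_k|)^2}{(2k+1)^2}\ge\frac{|\alpha_{-1}|^2}{S_N+83}.
$$

Positivity of $\Lambda$ implies $D_0\le\sqrt{D_+D_-}$. Gaussian unitaries preserve the covariance determinant, so by Eq. (S1) any Gaussian unitary image of $\phi_\nu$ has $\langle X_1^2\rangle\langle X_2^2\rangle\ge\nu+\frac12$. In every such state,

$$
\langle\Lambda\rangle\ge\sqrt{D_+D_-}\Big(\sqrt{\nu+\tfrac12}-\tfrac12\Big)\ge|\alpha_{-1}|^2\,\frac{\sqrt{\nu+1/2}-1/2}{\sqrt{S_N+83}}.
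$$

This lower bound scales as $N^{-3/2}$, which the comb (4) attains.

### D. Engineering an Arbitrary Dark State

As in trapped-ion reservoir engineering [16], we use the recoil operator to generate higher powers of position. Expand $x-Q'(x)=\sum_m\zeta_mx^m$. Multiply the comb $\alpha(t)$ by $e^{-i\theta}$, and choose

$$
\epsilon_d=G\sqrt\chi\,z,\qquad z=\sqrt2\sum_m\zeta_m\,m!\,(\sqrt2/h)^me^{-im\theta}.
$$

In Sec. II C we may now take

$$
I=\frac1{\sqrt\chi}\sum_{j\ne-1}\frac{\ell_je^{-i(j+1)\theta}}{j+1},\qquad 
Z=\frac{\ell_{-1}}{\sqrt\chi}+z=-\sqrt2\,[x+(1+\chi)\partial_x]+z.
$$

Equation (S14) again gives $I=O(1)$. The identity $1/(j+1)=1/j-1/[j(j+1)]$, with Eqs. (S13) and (S14), shows that the spring is a real constant plus $O(1)$.

Let $O_h$ denote a bound whose constant may depend on $h$. Equations (S9)–(S12) give

$$
iu\mathcal A=UM+O_h(u),\qquad iu(\mathcal E-\text{const})=M^\dagger M+O_h(u),\qquad M=\overline{U^\dagger T}.
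$$

The average $\overline{e^{-im\theta}\sin^n\theta}$ vanishes for $n<m$ and equals $(2i)^{-m}$ for $n=m$. Taylor's theorem therefore gives

$$
\overline{e^{-im\theta}U^\dagger}=\frac{(hx/\sqrt2)^m}{m!}+O(h^{m+1})+O(h\chi).
$$

It follows that $M=-\sqrt2(\partial_x+Q')+O(h)+O_h(\chi)$, and hence

$$
\overline{\mathcal K}=\frac{8G^2\chi}{\kappa}\big\{L[\partial_x+Q']+O(h)+O_h(u+\chi)\big\}. \tag{S15}
$$

Given a target $\psi$ and an accuracy $\varepsilon$, choose the parameters in the following order.

1. Using Sec. I C, choose $Q$, an approximation $\phi f$ to $\phi_0$, and a duration $\tau$ such that the ideal evolution ends close to $\psi(x)$.
2. Choose $h$ so that the $O(h)$ term of Eq. (S15) contributes little over this duration.
3. Set $\chi=(g_0/h\omega_m)^2$, which is at most $4u^2/h^2$ for $g_0\le\kappa$. Require $u$ to be small enough that $\chi\le1/10$ and the $O_h$ term contributes little. This fixes $r$ independently of $g_0$.
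4. Choose $N$ to satisfy Eq. (5). Then take $G$, and finally $\Gamma_{\rm th}$, small enough in Eq. (S8). The duration scales as $G^{-2}$, so the last term of that equation is proportional to $G$.

Each error can be made an arbitrarily small fraction of $\varepsilon$. It remains to pass between the variables $X$ and $x$.

### E. Squeezing and Unsqueezing

Fix the device. Apply only the four tones $\alpha_K=\alpha_{-K-1}=1$ and $\alpha_{K+1}=-\alpha_{-K}=\pm i$, with $K\ge1$ and $\epsilon_d=0$. The sidebands with $|j|=2K-1$ and $|j|=2K+3$ contribute only constants to the spring, so

$$
\sum_j\frac{\ell_j^\dagger\ell_j}{j}=\pm\frac{2i(b^{\dagger2}-b^2)}{2K+1}+\text{const}.
$$

Now use Sec. II C with $\chi=1$, $Z=0$, and $I=O(1/K)$, allowing the constants to depend on the device. Every other term in Eqs. (S11) and (S12) is $O(1/K^2)$.

Any fixed amount of squeezing, of either sign, takes a time proportional to $K\omega_m/G^2$. By Eq. (S8), it is implemented with error $O(1/K)$, plus terms that vanish for small $G$ and $\Gamma_{\rm th}$. Applying this step before and after Sec. III D proves the second result of the main text, since the trace-norm errors of successive steps at most add.
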